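\documentclass[10pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[all,2cell]{xy}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{coro}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{paragr}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{thm}

\newcommand{\oo}{$\infty$\nobreakdash-}
\newcommand{\pdfoo}{\texorpdfstring{$\infty$}{infinity}}
\newcommand{\On}[1]{\mathcal{O}_{#1}}
\newcommand{\Dn}[1]{\mathrm{D}_{#1}}
\newcommand{\cDelta}{\mathbf{\Delta}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\HomOpLax}{\underline{\mathrm{Hom}}_{\mathrm{oplax}}}
\newcommand{\HomLax}{\underline{\mathrm{Hom}}_{\mathrm{lax}}}
\newcommand{\cotr}[2]{{#2}\backslash{#1}}
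\newcommand{\tod}{\Rightarrow}

\title[A short proof of Theorem A for strict $\infty$-categories]
{A short proof of Quillen's Theorem A\\ for strict \pdfoo-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Augmented directed complexes, oplax transformations, orientals,
slices, Street's nerve, strict $\infty$-categories, Theorem A}

\begin{document}

\begin{abstract}
Ara and Maltsiniotis extended Quillen's Theorem A to triangles of strict
\oo functors that commute up to an oplax transformation. We give a short
proof of their theorem. It rests on one observation: an oplax transformation
defined on the $n$-th oriental can be truncated along any monotone map
$\Delta_n\to\Delta_1$. Truncation provides two simplicial homotopies, each
given by a one-line formula, and the bisimplicial lemma does the rest. The
argument uses neither the join nor the higher functoriality of slices and
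comma objects, and it does not pass through the case of commutative
triangles.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

\subsection*{Theorem A, from categories to strict \pdfoo-categories}

Street's nerve $N$ \cite{Street} turns a strict \oo category into a
simplicial set. A strict \oo functor whose nerve is a weak homotopy
equivalence is called a \emph{Thomason equivalence}; inverting these
functors gives the homotopy category of spaces \cite{Gagna}. For ordinary
categories, the basic tool for recognising Thomason equivalences is
Theorem~A of \cite{Quillen}, here in its relative form.

\begin{thm*}[Quillen]
A functor $u:A\to B$ over a small category $C$ is a Thomason equivalence as
soon as all the induced functors $\cotr{A}{c}\to\cotr{B}{c}$, for $c$ an
object of $C$, are Thomason equivalences.
\end{thm*}

A $2$-categorical Theorem A is due to Bullejos and Cegarra \cite{BC}, and
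Chiche \cite{Chiche} obtained a version in which the triangle over $C$ only
commutes up to a transformation. The statement in all dimensions, which is
the subject of this paper, is the main theorem of \cite{AMI} and
\cite{AMII}.

\begin{thm*}[Ara--Maltsiniotis]
Consider strict \oo functors $u$, $v$, $w$ and an oplax transformation
$\alpha:v\tod wu$:
\[
\xymatrix@C=1.5pc{
A \ar[rr]^u \ar[dr]_(.4){v}_(.6){}="g" & & B \ar[dl]^(.4){w} \\
& C
\ar@{}"g";[ur]_(.15){}="s"
\ar@{}"g";[ur]_(.55){}="t"
\ar@2"s";"t"^{\alpha}
&
}
\]
Suppose that the \oo functor $\cotr{A}{c}\to\cotr{B}{c}$ induced by
$(u,\alpha)$ is a Thomason equivalence for each object $c$ of $C$. Then $u$
is a Thomason equivalence.
\end{thm*}

\emph{From now on, \oo categories and \oo functors are always strict.}

\subsection*{The earlier proofs}

We know of two proofs of this theorem. Both follow Quillen in comparing the
slice under a simplex of $N(C)$ with the slice under its last vertex. The
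proof in \cite{AMI} needs three separate constructions with Steiner's
complexes: an isomorphism between $N(\cotr{A}{c})$ and a simplicial slice, a
section and a homotopy for that comparison, and a modification of Quillen's
argument to accommodate $\alpha$. The proof in \cite{AMII} treats
commutative triangles by means of the join and of the functoriality theorems
for slices of \cite{AMJoint}. It then reduces the general case to this one
by showing that the comma construction is a sesquifunctor.

Among later results, Ara \cite{AraB} proved a Theorem B, using this
sesquifunctoriality, and deduced from it the non-relative case of Theorem A.
Ara and Guetta \cite{AG} promoted the sesquifunctor to a Gray \oo functor.
Gepner and Heine \cite{GH} derived from their straightening theorem a
Theorem A for weak $(\infty,\infty)$-categories, in the form of a cofinality
criterion.

\subsection*{The proof by truncation}

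We work with the simplicial set $E(v)$ whose $n$-simplices are the triples
$(x,\lambda,a)$, where $x$ and $a$ are $n$-simplices of $N(C)$ and $N(A)$
and $\lambda:x\tod va$ is an oplax transformation. Its fibre over a vertex
$c$ of $N(C)$ is $N(\cotr{A}{c})$, by the universal property of the slice.
Composition with $\alpha$ is a map $E(v)\to E(w)$ over $N(C)$, so that the
presence of $\alpha$ costs nothing. The theorem follows at once from two
facts:
\begin{itemize}
\item $E(v)$ deformation retracts onto $N(A)$;
\item the pullback of $E(v)$ to a simplex of $N(C)$ deformation retracts
onto the fibre over the first vertex of that simplex.
\end{itemize}

Both come from the same operation. At the level of chain complexes, an oplax
transformation on the $n$-th oriental is a positive chain homotopy $h$.
Given $\varphi:\Delta_n\to\Delta_1$, keep the value $h(i_0,\dots,i_p)$ when
$\varphi(i_0)=0$ and replace it by zero otherwise. The result is a homotopy
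with the same target, and its new source is still positive
(Lemma~\ref{lem:trunc}). Truncating $\lambda$ gives the first deformation.
Truncating the contraction of an oriental onto its first vertex gives the
second.

The frame of this argument is not new. For categories, Theorem A is deduced
from a fibrewise statement in \cite[\S4.2]{delHoyo}, for example. The
simplicial set $E(v)$ is the nerve of a comma \oo category of \cite{AMII},
and the first fact is proved there. The second is implicit in \cite{AraB},
which is the closest earlier work: it examines nerves of comma
\oo categories over one simplex at a time, using contractions of orientals
and sesquifunctoriality. Our contribution is the truncation, which proves
both facts directly, and the resulting short route to the full theorem.

\subsection*{Organisation of the paper}

Section~\ref{sec:simpl} proves a standard local criterion for weak
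equivalences. Section~\ref{sec:prelim} recalls the notions needed to state
the theorem. Truncation is the subject of Section~\ref{sec:trunc}, and the
theorem is proved in Section~\ref{sec:thmA}. The appendix relates our
formulas to earlier ones. The only results used without proof are the
bisimplicial lemma and the description of the orientals and of their tensor
products by chain complexes.

\section{Simplicial preliminaries: a local criterion}\label{sec:simpl}

\begin{paragr}
Let $\cDelta$ be the category of the ordered sets $\Delta_n=\{0<\dots<n\}$,
$n\geq0$, which we identify with the simplicial sets they represent. A
constant map of $\cDelta$ is denoted by its value. \emph{Weak equivalence}
means weak homotopy equivalence. A simplicial map $i$ is a \emph{deformation
retract} if it has a retraction $r$ such that $ir$ and the identity are the
two ends of a simplicial homotopy. Both $i$ and $r$ are then weak
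equivalences.

For a simplicial set $X$ over $S$ and a simplex $s:\Delta_m\to S$, we put
$X|_s=\Delta_m\times_S X$. This is functorial in $X$, and in the object $s$
of the category of simplices $\cDelta/S$.
\end{paragr}

\begin{lemma}[Bisimplicial lemma]\label{lem:bisimpl}
Let $f$ be a map of bisimplicial sets. If every $f_{k,\bullet}$ is a weak
equivalence, or if every $f_{\bullet,n}$ is, then the diagonal of $f$ is a
weak equivalence.
\end{lemma}

\begin{proof}
See \cite[Chapter XII, \S4.3]{BK}.
\end{proof}

The next statement is well known. Its proof uses the homotopy colimit of
\cite{BK}.

\begin{prop}\label{prop:local}
Let $f:X\to Y$ be a simplicial map over $S$. If $f|_s:X|_s\to Y|_s$ is a
weak equivalence for every simplex $s$ of $S$, then $f$ is a weak
equivalence.
\end{prop}

\begin{proof}
Consider the bisimplicial set
\[
R(X)_{k,n}=\coprod_{s_0\to\dots\to s_k}(X|_{s_0})_n,
\]
the sum being taken over the chains of $k$ morphisms of $\cDelta/S$. For
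fixed $k$, the map $R(f)_{k,\bullet}$ is a sum of maps $f|_{s_0}$. Hence the
diagonal of $R(f)$ is a weak equivalence.

Write $g:X\to S$ for the structure map. An $n$-simplex of $X|_{s_0}$ is an
element $\xi$ of $X_n$ together with a morphism $g(\xi)\to s_0$ of
$\cDelta/S$. Thus $R(X)_{\bullet,n}$ is the sum, over $\xi\in X_n$, of the
nerves of the categories $\cotr{(\cDelta/S)}{g(\xi)}$. Each of these has an
initial object, so the projection $R(X)_{\bullet,n}\to X_n$ is a weak
equivalence onto a discrete simplicial set. The diagonal of $R(X)$ therefore
maps to $X$ by a weak equivalence, naturally in $X$, and the result follows
by two out of three.
\end{proof}

\section{\pdfoo-categorical preliminaries: orientals, transformations and
slices}\label{sec:prelim}

\begin{paragr}
An \emph{augmented directed complex} \cite{Steiner} is a non-negatively
graded chain complex $L$ of abelian groups, with an augmentation
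$L_0\to\mathbb{Z}$ and, in each degree, a submonoid of \emph{positive}
elements. We set $d=0$ on $L_0$. Morphisms are the chain maps that preserve
the augmentation and positivity. The tensor product is that of augmented
chain complexes, with
\[
d(y\otimes z)=dy\otimes z+(-1)^{|y|}\,y\otimes dz;
\]
its positive elements are the sums of tensors of positive elements.

Let $K[n]$ be the normalised chain complex of $\Delta_n$. It has a basis of
tuples $\sigma=(i_0,\dots,i_p)$ with $0\leq i_0<\dots<i_p\leq n$, and a
tuple with a repeated entry stands for zero. The positive elements are the
sums of basis elements, the augmentation sends each $(i)$ to $1$, and
\[
d\sigma=\sum_{j=0}^p(-1)^j(i_0,\dots,\widehat{i_j},\dots,i_p)
\qquad(p\geq1).
\]
A map $\psi$ of $\cDelta$ induces the morphism
$\psi_*\sigma=(\psi(i_0),\dots,\psi(i_p))$.

We write $\nu$ for Steiner's functor from augmented directed complexes to
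\oo categories \cite[\S2]{Steiner}, and $\otimes$ for the Gray tensor
product of \oo categories \cite{AlAglSteiner}, with the conventions of
\cite[Appendix A]{AMJoint}. Their constructions will not matter; the
following properties suffice.
\end{paragr}

\begin{thm}\label{thm:recall}\leavevmode
\begin{enumerate}
\item[(a)] The cosimplicial \oo category $\Delta_n\mapsto\On{n}=\nu K[n]$
is that of Street's orientals. In particular, $\On{0}$ is the terminal
\oo category $\Dn{0}$, and $\On{1}$ is the category $\Dn{1}=\{0\to1\}$.
\item[(b)] The Gray tensor product is a biclosed monoidal structure with
unit $\Dn{0}$. There are isomorphisms
$\On{k}\otimes\On{n}\simeq\nu(K[k]\otimes K[n])$, natural in $\Delta_k$ and
$\Delta_n$, and compatible with the unit constraints when $k=0$.
\end{enumerate}
\end{thm}

\begin{proof}
For (a), see \cite[Theorem 3.2 and \S4]{SteinerOr} or
\cite[Chapter 7]{AMJoint}. For (b), see \cite[Theorem A.15]{AMJoint}, which
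says that $\nu$ is monoidal on strong Steiner complexes; the $K[n]$ are such
complexes by \cite[Example 3.8]{Steiner}.
\end{proof}

\begin{paragr}
For $\psi:\Delta_{n'}\to\Delta_n$, the \oo functor
$\nu(\psi_*):\On{n'}\to\On{n}$ is again denoted by $\psi$. The \emph{nerve}
of an \oo category $C$ is given by $N(C)_n=\Hom(\On{n},C)$. The two internal
Homs of the tensor product are characterised by
\[
\Hom(T',\HomOpLax(T,C))\simeq\Hom(T'\otimes T,C)
\simeq\Hom(T,\HomLax(T',C)).
\]

An \emph{oplax transformation} $\lambda:x\tod y$ between \oo functors
$x,y:T\to C$ is a $1$-cell from $x$ to $y$ in $\HomOpLax(T,C)$.
Equivalently, it is an \oo functor $\Dn{1}\otimes T\to C$ that restricts to
$x$ and $y$ at the objects $0$ and $1$ of $\Dn{1}$. The \oo category
$\HomOpLax(T,C)$ provides identities $1_x$ and composites
$\mu\circ\lambda$. Its functoriality provides whiskerings $\lambda*t$ and
$z*\lambda$ by \oo functors $t:T'\to T$ and $z:C\to C'$. These are
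associative, commute with each other, and preserve identities and
composites; in particular,
\begin{equation}\label{eq:whisk}
(\mu\circ\lambda)*t=(\mu*t)\circ(\lambda*t).
\end{equation}
\end{paragr}

\begin{paragr}\label{par:homotopy}
Let $f,g:K[n]\to L$ be morphisms of augmented directed complexes. A
\emph{homotopy} from $f$ to $g$ is an additive map $h:K[n]\to L$ of degree
$1$ that preserves positivity and satisfies
\[
dh+hd=g-f.
\]
Note that $h$ and $g$ determine $f$. Since
$d((0,1)\otimes\sigma)=(1)\otimes\sigma-(0)\otimes\sigma-(0,1)\otimes
d\sigma$, such triples $(f,h,g)$ correspond bijectively to morphisms
$\tilde h:K[1]\otimes K[n]\to L$, by
\[
\tilde h((0)\otimes\sigma)=f\sigma,\qquad
\tilde h((0,1)\otimes\sigma)=h\sigma,\qquad
\tilde h((1)\otimes\sigma)=g\sigma.
\]
By Theorem~\ref{thm:recall}, $\nu(\tilde h)$ is an oplax transformation
$\nu(f)\tod\nu(g)$. It is an identity if $h=0$, and $\nu(\tilde h)*\psi$ is
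the transformation associated with $(f\psi_*,h\psi_*,g\psi_*)$.
\end{paragr}

\begin{paragr}\label{par:slice}
Let $v:A\to C$ be an \oo functor and $c$ an object of $C$. The \emph{slice}
is
\[
\cotr{A}{c}=\{c\}\times_C\HomLax(\Dn{1},C)\times_C A,
\]
the two maps from the middle factor being evaluation at $0$ and at $1$. An
\oo functor $T\to\cotr{A}{c}$ is thus a pair $(\lambda,a)$, with $a:T\to A$
and $\lambda:c\tod va$, where $c$ also denotes the constant \oo functor.
Given $u:A\to B$, $w:B\to C$ and $\alpha:v\tod wu$, the assignment
\[
(\lambda,a)\longmapsto\bigl((\alpha*a)\circ\lambda,\;ua\bigr)
\]
is natural in $T$ by \eqref{eq:whisk}. It therefore defines an \oo functor
$\cotr{(u,\alpha)}{c}:\cotr{A}{c}\to\cotr{B}{c}$.

This is the \oo functor that appears in the theorem of Ara and Maltsiniotis
\cite[7.5 and 7.6]{AMII}. The slice can equally be defined by the join
\cite[Proposition B.5.2]{AMJoint}, but we shall not use that description.
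\end{paragr}

\section{Truncation of oplax transformations}\label{sec:trunc}

\emph{In this section, $\varphi:\Delta_n\to\Delta_1$ and
$\psi:\Delta_{n'}\to\Delta_n$ are maps of $\cDelta$, and
$\sigma=(i_0,\dots,i_p)$ is a basis element of $K[n]$.}

\begin{paragr}
Define an endomorphism $\pi_\varphi$ of the graded group $K[n]$ by
\[
\pi_\varphi\sigma=
\begin{cases}
\sigma&\text{if }\varphi(i_0)=0,\\
0&\text{if }\varphi(i_0)=1.
\end{cases}
\]
We have $\pi_0=1$, $\pi_1=0$ and
\begin{equation}\label{eq:pinat}
\pi_\varphi\psi_*=\psi_*\pi_{\varphi\psi}.
\end{equation}
Say that $\varphi$ \emph{cuts} $\sigma$ if $p\geq1$, $\varphi(i_0)=0$ and
$\varphi(i_1)=1$. All the faces of $\sigma$ begin with $i_0$, except
$(i_1,\dots,i_p)$, which has sign $+$ in $d\sigma$. As $\varphi$ is
monotone, it follows that
\begin{equation}\label{eq:comm}
(d\pi_\varphi-\pi_\varphi d)\,\sigma=
\begin{cases}
(i_1,\dots,i_p)&\text{if $\varphi$ cuts $\sigma$},\\
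0&\text{otherwise}.
\end{cases}
\end{equation}
\end{paragr}

The whole proof depends on the positivity of this commutator.

\begin{lemma}\label{lem:trunc}
Let $h$ be a homotopy from $f$ to $g$, where $f,g:K[n]\to L$. Then the
formula
\[
f_\varphi\sigma=
\begin{cases}
g\sigma&\text{if }\varphi(i_0)=1,\\
f\sigma+h(i_1,\dots,i_p)&\text{if $\varphi$ cuts $\sigma$},\\
f\sigma&\text{otherwise}
\end{cases}
\]
defines a morphism of augmented directed complexes, and $h\pi_\varphi$ is a
homotopy from $f_\varphi$ to $g$.
\end{lemma}

\begin{proof}
The map $g-(dh\pi_\varphi+h\pi_\varphi d)$ is chain homotopic to $g$, so it
is a chain map and preserves the augmentation. Substituting $dh=g-f-hd$
turns it into
\[
g(1-\pi_\varphi)+f\pi_\varphi+h(d\pi_\varphi-\pi_\varphi d),
\]
which is $f_\varphi$ by \eqref{eq:comm}. Both $f_\varphi$ and $h\pi_\varphi$
visibly preserve positivity.
\end{proof}

\begin{paragr}\label{par:trunc}
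Apply the lemma to the homotopy $\sigma\mapsto(0,1)\otimes\sigma$, which
corresponds to the identity of $K[1]\otimes K[n]$. We get an endomorphism
$t_\varphi$ of $K[1]\otimes K[n]$, determined by
\[
t_\varphi((0,1)\otimes\sigma)=(0,1)\otimes\pi_\varphi\sigma,\qquad
t_\varphi((1)\otimes\sigma)=(1)\otimes\sigma.
\]
Let $C$ be any \oo category and $\lambda$ an oplax transformation between
\oo functors $\On{n}\to C$. The \emph{truncation} $\lambda_\varphi$ is the
oplax transformation
\[
\Dn{1}\otimes\On{n}\xrightarrow{\ \nu(t_\varphi)\ }
\Dn{1}\otimes\On{n}\xrightarrow{\ \lambda\ }C.
\]
If $\lambda$ is associated with a triple $(f,h,g)$, then $\lambda_\varphi$
is associated with $(f_\varphi,h\pi_\varphi,g)$.
\end{paragr}

\begin{prop}\label{prop:trunc}
Let $\lambda:x\tod y$, where $x,y:\On{n}\to C$. Then $\lambda_\varphi$ has
target $y$, and
\[
\lambda_0=\lambda,\qquad \lambda_1=1_y,\qquad
\lambda_\varphi*\psi=(\lambda*\psi)_{\varphi\psi}.
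\]
\end{prop}

\begin{proof}
The target is unchanged because $t_\varphi$ fixes $(1)\otimes K[n]$. Since
$\pi_0=1$, the morphism $t_0$ is the identity. Since $\pi_1=0$, the
transformation $\nu(t_1)$ is an identity transformation, and so is
$\lambda_1$. Finally, \eqref{eq:pinat} gives
$t_\varphi(1\otimes\psi_*)=(1\otimes\psi_*)t_{\varphi\psi}$.
\end{proof}

\begin{paragr}\label{par:cone}
Let $\theta:\Delta_n\to\Delta_m$ be a map of $\cDelta$. The usual cone
operator
\[
h^\theta\sigma=(0,\theta(i_0),\dots,\theta(i_p))
\]
is a homotopy from $0_*$ to $\theta_*$, where $0:\Delta_n\to\Delta_m$ is the
constant map. Indeed, $dh^\theta\sigma=\theta_*\sigma-h^\theta d\sigma$ for
$p\geq1$, and $dh^\theta(i)=(\theta(i))-(0)$. Let
$\gamma^\theta:0\tod\theta$ be the associated oplax transformation between
\oo functors $\On{n}\to\On{m}$. As $h^\theta\psi_*=h^{\theta\psi}$ and
$h^0=0$, we have $\gamma^\theta*\psi=\gamma^{\theta\psi}$, and $\gamma^0$ is
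an identity. Writing $\gamma^\theta_\varphi$ for the truncation of
$\gamma^\theta$, Proposition~\ref{prop:trunc} gives
\begin{equation}\label{eq:gammanat}
\gamma^\theta_\varphi*\psi=\gamma^{\theta\psi}_{\varphi\psi}.
\end{equation}
We denote by $\varphi\cdot\theta:\Delta_n\to\Delta_m$ the pointwise product
$i\mapsto\varphi(i)\theta(i)$, which is monotone.
\end{paragr}

\begin{prop}\label{prop:cone}
The source of $\gamma^\theta_\varphi$ is the \oo functor
$\varphi\cdot\theta:\On{n}\to\On{m}$.
\end{prop}

\begin{proof}
Take $(f,h,g)=(0_*,h^\theta,\theta_*)$ in Lemma~\ref{lem:trunc}. In the
three cases of that lemma, $f_\varphi\sigma$ is respectively
\[
(\theta(i_0),\dots,\theta(i_p)),\qquad
(0,\theta(i_1),\dots,\theta(i_p)),\qquad
(0,\dots,0),
\]
where the second case uses that $0_*\sigma=0$ for $p\geq1$. Each time this
is $(\varphi\cdot\theta)_*\sigma$. In the third case, either $p=0$ and both
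are the vertex $(0)$, or $\varphi(i_0)=\varphi(i_1)=0$ and both vanish.
\end{proof}

\section{Theorem A for \texorpdfstring{$2$}{2}-triangles}\label{sec:thmA}

\begin{paragr}
Let $v:A\to C$ be an \oo functor. Define a simplicial set $E(v)$ by
\[
E(v)_n=\{(x,\lambda,a)\mid x:\On{n}\to C,\ \ a:\On{n}\to A,\ \
\lambda:x\tod va\},
\]
a map $\psi$ of $\cDelta$ acting by
$(x,\lambda,a)\mapsto(x\psi,\lambda*\psi,a\psi)$. There are projections
\[
N(C)\xleftarrow{\ p_1\ }E(v)\xrightarrow{\ p_2\ }N(A),
\]
and we regard $E(v)$ as lying over $N(C)$. For a simplex $s:\On{m}\to C$ of
$N(C)$, the $n$-simplices of $E(v)|_s$ are the triples $(\theta,\lambda,a)$
with
\[
\theta:\Delta_n\to\Delta_m,\qquad a:\On{n}\to A,\qquad
\lambda:s\theta\tod va.
\]
Let $c$ be the vertex $0$ of $s$. By paragraph~\ref{par:slice}, the triples
with $\theta=0$ form the nerve of $\cotr{A}{c}$. This gives an inclusion
\[
i_s:N(\cotr{A}{c})\longrightarrow E(v)|_s.
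\]
\end{paragr}

\begin{prop}\label{prop:retracts}\leavevmode
\begin{enumerate}
\item[(a)] The map $j:N(A)\to E(v)$, $a\mapsto(va,1_{va},a)$, is a
deformation retract, with retraction $p_2$.
\item[(b)] For every simplex $s$ of $N(C)$, the map $i_s$ is a deformation
retract.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Clearly $p_2j=1$. Define $H:\Delta_1\times E(v)\to E(v)$ by
\[
H\bigl(\varphi,(x,\lambda,a)\bigr)=(x_\varphi,\;\lambda_\varphi,\;a),
\]
where $x_\varphi$ is the source of $\lambda_\varphi$. By
Proposition~\ref{prop:trunc}, this is a well-defined simplicial map, equal
to the identity for $\varphi=0$ and to $jp_2$ for $\varphi=1$.

(b) Define $H':\Delta_1\times E(v)|_s\to E(v)|_s$ by
\[
H'\bigl(\varphi,(\theta,\lambda,a)\bigr)
=\bigl(\varphi\cdot\theta,\;\lambda\circ(s*\gamma^\theta_\varphi),\;a\bigr).
\]
This makes sense because $s*\gamma^\theta_\varphi$ goes from
$s(\varphi\cdot\theta)$ to $s\theta$, by Proposition~\ref{prop:cone}. It is
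a simplicial map by \eqref{eq:whisk}, \eqref{eq:gammanat} and the equality
$(\varphi\cdot\theta)\psi=(\varphi\psi)\cdot(\theta\psi)$. For $\varphi=1$
it is the identity, since $\gamma^\theta_1=1_\theta$. For $\varphi=0$ it is
$i_sr$, where
\[
r:E(v)|_s\to N(\cotr{A}{c}),\qquad
r(\theta,\lambda,a)=\bigl(\lambda\circ(s*\gamma^\theta),\;a\bigr).
\]
Finally $ri_s=1$, because $\gamma^0$ is an identity.
\end{proof}

\begin{thm}[Theorem A]\label{thm:A}
Let $u:A\to B$, $v:A\to C$ and $w:B\to C$ be \oo functors, and let
$\alpha:v\tod wu$ be an oplax transformation. Suppose that
$\cotr{(u,\alpha)}{c}:\cotr{A}{c}\to\cotr{B}{c}$ is a Thomason equivalence
for each object $c$ of $C$. Then $u$ is a Thomason equivalence.
\end{thm}

\begin{proof}
By \eqref{eq:whisk}, the formula
\[
e(x,\lambda,a)=\bigl(x,\;(\alpha*a)\circ\lambda,\;ua\bigr)
\]
defines a simplicial map $e:E(v)\to E(w)$ over $N(C)$. For any simplex $s$
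of $N(C)$, with vertex $0$ denoted by $c$, the squares
\[
\xymatrix@C=4.5pc{
N(\cotr{A}{c}) \ar[r]^{N(\cotr{(u,\alpha)}{c})} \ar[d]_{i_s}
& N(\cotr{B}{c}) \ar[d]^{i_s} \\
E(v)|_s \ar[r]_{e|_s} & E(w)|_s
}
\qquad\qquad
\xymatrix@C=3pc{
E(v) \ar[r]^{e} \ar[d]_{p_2} & E(w) \ar[d]^{p_2} \\
N(A) \ar[r]_{N(u)} & N(B)
}
\]
commute by definition. All four vertical maps are weak equivalences by
Proposition~\ref{prop:retracts}. The hypothesis and the left square show
that every $e|_s$ is a weak equivalence. Hence $e$ is one, by
Proposition~\ref{prop:local}, and the right square shows that $N(u)$ is one.
\end{proof}

The non-relative form comes out in the same way.

\begin{coro}
An \oo functor $v:A\to C$ is a Thomason equivalence if $N(\cotr{A}{c})$ is
weakly contractible for each object $c$ of $C$.
\end{coro}

\begin{proof}
By Proposition~\ref{prop:retracts}(b), each map $E(v)|_s\to\Delta_m$ is a
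weak equivalence. By Proposition~\ref{prop:local}, so is $p_1$, and hence so
is $N(v)=p_1j$.
\end{proof}

\begin{rem}
Remark 7.9 of \cite{AMII} extends the theorem to any class $\mathsf{W}$ of
simplicial maps with the following properties. It contains the identities
and the projections $\Delta_1\times X\to X$, satisfies two out of three and
the bisimplicial lemma, is stable under sums, and contains every map $i$
having a retraction $r$ with $ir\in\mathsf{W}$. Our proof has the same
generality. It uses only two out of three, sums, the bisimplicial lemma, and
the fact that deformation retracts are weak equivalences. This last fact
holds for $\mathsf{W}$: the two end inclusions $X\to\Delta_1\times X$ are in
$\mathsf{W}$, hence so is any map $ir$ homotopic to the identity, and hence
so is $i$.
\end{rem}

\appendix

\section{Comparison with earlier constructions}

Nothing in this appendix is used above.

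\begin{paragr}
The morphism $\sigma\mapsto t_\varphi((0)\otimes\sigma)$ is the morphism
$g_\varphi$ of \cite[Appendix A]{AMII}. It is obtained there from the
Alexander--Whitney diagonal, and serves to turn an oplax transformation
$\lambda:x\tod y$ into a simplicial homotopy. Our $x_\varphi$ is the value
of that homotopy at $\varphi$. Truncation retains one more piece of
information, the transformation $\lambda_\varphi$ that still leads from
$x_\varphi$ to $y$. This is what allows a homotopy to be lifted to $E(v)$ by
ordinary composition of transformations. In \cite{AMII} and \cite{AraB},
deformations of comma objects are instead built as oplax transformations
between \oo functors of comma \oo categories, which involves
$2$-transformations and Gray constraints. The theorem on sesquifunctoriality
proved for that purpose, like the axiomatic reduction to commutative
triangles \cite[Theorem 7.7]{AMII}, has an interest of its own; we bypass
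these results and do not reprove them.
\end{paragr}

\begin{paragr}
The contraction $\gamma^\theta$ of an oriental onto its first vertex is
classical; contractions of orientals are used in \cite{AMII} and in the
appendix of \cite{AraB}. The homotopy underlying $\gamma^\theta_\varphi$ can
be written
\[
(i_0,\dots,i_p)\longmapsto
\bigl((\varphi\cdot\theta)(i_0),\theta(i_0),\dots,\theta(i_p)\bigr).
\]
Up to reversing the order, this is the formula of the relative prism of
\cite[\S3]{OpenAI}, used there to construct the Thomason model structures.
Related positive chain maps occur in \cite[\S6]{Gagna}.
\end{paragr}

\end{document}
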